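\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the universal relations among crystal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra. We prove that $\g$ is finite-dimensional if and only if any two sequences of Kashiwara raising operators can be completed to a relation that holds at every vertex of every highest weight crystal. We also prove that the Verma relations imply all vertex-independent relations among the Kashiwara operators if and only if each component of the Dynkin diagram has type $A_1$ or $A_2$.
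\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, where $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Kashiwara \cite{K91} attached to each dominant integral weight $\lambda$ a crystal $B(\lambda)$ with raising operators $e_i$ and lowering operators $f_i$. A basic problem is to find the relations that these operators satisfy.

Stembridge \cite{Stem} showed that in simply laced type two edges leading up from a vertex $v$ close up in a relation of degree 2 or 4. Sternberg \cite{Ster} proved Stembridge's conjecture that degrees 2, 4, 5 and 7 suffice in doubly laced type, and axioms for these crystals followed \cite{DKK,T}. Which of these relations applies depends on $v$.

Here we study relations that do not depend on the vertex. Call an equation $U=U'$ between words in the $e_i$ and $f_i$ \emph{universal} if $Uv=U'v$ for every vertex $v$ of every $B(\lambda)$ at which both sides are nonzero. We treat $f_i$ as $e_i^{-1}$. The classical examples are the \emph{Verma relations}; see Berenstein and Kazhdan \cite[Lemma 2.1 and \S2.4]{BK}. For $a_{ij}a_{ji}=0,1,2,3$ they are, respectively,
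\begin{align*}
xy&=yx,\\
x^py^{p+q}x^q&=y^qx^{p+q}y^p,\\
x^py^{2p+q}x^{p+q}y^q&=y^qx^{p+q}y^{2p+q}x^p,\\
x^py^{3p+q}x^{2p+q}y^{3p+2q}x^{p+q}y^q&=y^qx^{p+q}y^{3p+2q}x^{2p+q}y^{3p+q}x^p.
\end{align*}
Here $\{x,y\}=\{e_i,e_j\}$ and $p,q\in\Z$, and in the last two lines $y$ belongs to the short root. These relations close up a power of $e_i$ and a power of $e_j$ at all vertices at once. Our main result does the same for two arbitrary words.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The algebra $\g$ is finite-dimensional.
\item For any two words $P,P'$ in the raising operators, there are words $Q,Q'$ in the raising operators such that
\[ QPv=Q'P'v \]
for every $\lambda$ and every vertex $v$ of $B(\lambda)$.
\end{enumerate}
\end{theorem}

At a single vertex, the two paths can always be continued to the highest weight vertex. The content of the theorem is that one pair $Q,Q'$ serves for all $v$ and all $\lambda$. The equation is never vacuous, since every word is nonzero at some vertex (see the proof of Lemma \ref{lem:test}).

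We next determine when the Verma relations are complete.

\begin{theorem}\label{thm:verma}
Every universal relation follows from the Verma relations if and only if every connected component of the Dynkin diagram has type $A_1$ or $A_2$. If $\g$ is finite-dimensional and has any other component, then some universal relation between words in the raising operators alone does not follow from the Verma relations.
\end{theorem}

The first assertion rests on an explicit family of relations. It is present in every type, including the case $a_{ij}a_{ji}\ge4$, where there is no Verma relation. Words modulo universal relations form a group, which we denote by $\Gamma$.

\begin{theorem}\label{thm:new}
Let $i\ne j$ and $\kappa=f_if_je_ie_j$, and put $D=\max_{k,l}|a_{kl}|$. If $g$ is a word of length $\ell\ge0$ and
\[ |r|\ge 1-a_{ij}+2D(D+1)\ell, \]
then $\kappa$ commutes in $\Gamma$ with $(ge_i^r)\kappa(ge_i^r)^{-1}$. Consequently every finite quotient of $\Gamma$ is solvable.
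\end{theorem}

We work with cellular crystals \cite{K93,NZ,KN}, on which the operators are piecewise translations of a lattice. To prove Theorem \ref{thm:main}, we remove the discrepancy between two words one cell at a time, using the substitution $(U,U')\mapsto(U'QU,UQU')$ from Mal'cev's identities for nilpotent groups \cite{M}. The main work is Proposition \ref{prop:trans}, which lets us return any finite set of points to its starting position by lowering operators alone.

Our filtration by cells is analogous to the filtration of groups of piecewise translations by Bieri and Sach \cite{BS}. The graph and the transvections that we attach to a reduced word appear, in simply laced type, in \cite{SSVZ}. The obstruction in infinite type comes from the map to weak order studied by Hersh and Lenart \cite{HL}. An analogue of the completeness question for monomials in the Weyl algebra is solved in \cite{GRWY}.

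\section{Background on cellular crystals}

Let $\ii=(i_1,\dots,i_m)$ be a word in $I$. We call $k$ a \emph{position} and $i_k$ its \emph{color}. The word is \emph{full} if every color occurs.

\begin{definition}
The \emph{cell} $X=X_\ii$ is the lattice $\Z^m$, with basis $\delta_1,\dots,\delta_m$ and functions
\[ \sigma_k(x)=x_k+\sum_{l>k}a_{i_ki_l}x_l . \]
For a color $i$ occurring in $\ii$, consider the positions that maximize $\sigma_k(x)$ among those of color $i$. The first of them is the \emph{$i$-head} of $x$. The operator $f_i$ adds $\delta_k$ at the $i$-head, and $e_i$ subtracts $\delta_k$ at the last of these positions.
\end{definition}

This is the tensor product $B_{i_m}\otimes\cdots\otimes B_{i_1}$ of elementary crystals. The $\sigma_k$ form a second system of coordinates on $X$. Adding $\delta_k$ raises $\sigma_k$ by one, adds $a_{i_li_k}$ to $\sigma_l$ for $l<k$, and fixes $\sigma_l$ for $l>k$. Hence $e_i$ and $f_i$ are inverse bijections. We use three known facts.

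\begin{itemize}
\item[(F1)] \cite{K91,K93,NZ} The crystal $B(\lambda)$ embeds in $B(\infty)$, compatibly with each $e_i$, and with $f_i$ where it is nonzero. Fix an infinite word containing every color infinitely often. Then $B(\infty)$ is identified with a set of finitely supported sequences of nonnegative integers, with highest vertex the zero sequence. The operators act by the rule above, except that $e_i$ kills $x$ when the largest $\sigma_k(x)$ of color $i$ is zero.
\item[(F2)] \cite{L98,BZ} If $\g$ is finite-dimensional and the infinite word begins with a reduced word for the longest Weyl group element, this set consists of the lattice points of a convex cone, the string cone. In particular it is closed under addition.
\item[(F3)] \cite{N} Words related by a braid move have isomorphic cells.
\end{itemize}

\begin{lemma}\label{lem:test}
The equation $U=U'$ is universal if and only if $U$ and $U'$ agree on every full cell. If it is universal and involves only raising operators, then $Uv=U'v$ at every vertex, including those where a side is zero.
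\end{lemma}

\begin{proof}
Suppose the words agree on full cells, and let $v\in B(\lambda)$. Apply (F1), and truncate the infinite word so late that every color occurs after the supports of all the vertices visited. Then $Uv=U'v$ if both are nonzero. When $e_i$ kills a vertex, it creates a negative coordinate in the cell, and further raising operators cannot remove it. This proves the last assertion.

Conversely, let $x$ lie in a full cell. Let $b_k$ be obtained by applying $f_{i_k}^{n_k}$ to the highest vertex of $B(2n_k\Lambda_{i_k})$, where $\Lambda_i$ is a fundamental weight. Then $b_k$ has dominant weight, and $\varepsilon_j=0$ along its $i_k$-string for $j\ne i_k$. On $b=b_m\otimes\cdots\otimes b_1$, the operators of color $j$ select a factor by the rule above, applied to the numbers
\[ \varepsilon_j(b_k)-\sum_{l>k}\langle\alpha_j^\vee,\operatorname{wt}b_l\rangle\qquad(1\le k\le m). \]
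For $j\ne i_k$ this number is at most zero. Choose $n_m,\dots,n_1$ in turn so that for $j=i_k$ it equals $\sigma_k(x)+K$. Then $n_k\ge\sigma_k(x)+K$. For large $K$, the words $U$ and $U'$ are nonzero on $b$ and act at the same positions as on $x$. The component of $b$ is some $B(\lambda)$, so a universal relation gives $Ux=U'x$.
\end{proof}

Thus $\Gamma$ is the group generated by the $f_i$ acting on the union of all full cells.

Write $k^+$ for the next position of the same color as $k$. Let $E$ be the set of positions for which $k^+$ exists; we call them \emph{walls}. For $k\in E$ define the \emph{gap}
\begin{equation}\label{eq:gap}
z_k=\sigma_k-\sigma_{k^+}=x_k+x_{k^+}+\sum_{k<l<k^+}a_{i_ki_l}x_l .
\end{equation}
The gaps define a surjection $X\to Y=\Z^E$, whose kernel we call $X_0$. Heads depend only on gaps. The operators therefore commute with translation by $X_0$, and they act on $Y$. Let $C^+$ and $C^-$ be the open orthants of $Y_\R=\R^E$ on which all gaps are positive and negative, respectively.

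\begin{lemma}\label{lem:rev}
The map $x\mapsto(-x_m,\dots,-x_1)$ from $X_\ii$ to the cell of the reversed word exchanges $e_i$ with $f_i$ and $C^+$ with $C^-$. In particular $e_i\mapsto f_i$ defines an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap} all gaps change sign. The maximizing positions therefore correspond, in the opposite order.
\end{proof}

We may thus work with lowering operators. A \emph{positive word} is a word in the $f_i$.

Let $d_k\in Y$ be the image of $\delta_k-\delta_{k^+}$, and let $L$ be the subgroup generated by the $d_k$. Every operator preserves the difference of two points modulo $L$. By \eqref{eq:gap}, the only nonzero values $z_l(d_k)$ are
\begin{equation}\label{eq:pair}
\begin{aligned}
z_l(d_k)&=-1, & z_k(d_l)&=1 &&\text{if } l=k^+,\\
z_l(d_k)&=-a_{i_li_k}, & z_k(d_l)&=a_{i_ki_l} &&\text{if } k<l<k^+<l^+\text{ and }a_{i_ki_l}\ne0.
\end{aligned}
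\end{equation}
Joining $k$ and $l$ in these two cases gives the \emph{wall graph} on $E$.

\begin{example}
For $\ii=(1,2,1,2)$ we have $Y=\Z^2$ and
\[ f_1(z_1,z_2)=(z_1+1,\ z_2+a_{21}[z_1<0]),\qquad f_2(z_1,z_2)=(z_1+a_{12}[z_2\ge0],\ z_2+1), \]
where a bracket is $1$ if its condition holds and $0$ otherwise.
\end{example}

\begin{lemma}\label{lem:finite}
Let $\ii$ be full of length $m>|I|$, and let $\gamma\in\Gamma$ act trivially on all shorter full cells. Then $\gamma$ fixes every point outside finitely many fibers of $X\to Y$. If $\ii$ is not reduced, or its wall graph is disconnected, then $\gamma$ acts trivially on $X$.
\end{lemma}

\begin{proof}
Fix a word for $\gamma$. If $|z_k(x)|$ is large enough, one of $k,k^+$ is never a maximizing position while this word is applied. Deleting that $\sigma$-coordinate gives a computation in a shorter full cell, so $\gamma x=x$.

Suppose $\ii$ is not reduced. By (F3) and Tits' solution of the word problem, we may assume $i_k=i_{k+1}=i$. The points for which $(x_k,x_{k+1})$ lies in a given $f_i$-orbit of $X_{(i,i)}$ form a stable subset. Replacing $\sigma_k,\sigma_{k+1}$ by their maximum identifies this subset with a shorter full cell.

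Finally, suppose $E=E_1\sqcup E_2$, with both parts nonempty and no edges between them. All walls of one color lie in the same part. The effect of any operator on the $E_1$-gaps depends only on those gaps. Hence so do the changes that $\gamma$ makes at positions whose color has walls in $E_1$. Taking the $E_2$-gaps large shows that these changes vanish. The same argument applies to $E_2$ and to colors that occur only once.
\end{proof}

For a color $i$ and a position $p$, put
\[ Z_{i,p}=\max_{k\le p,\ i_k=i}\sigma_k-\max_{k>p,\ i_k=i}\sigma_k , \]
with $\max\emptyset=-\infty$. The $i$-head is at most $p$ exactly when $Z_{i,p}\ge0$, and $f_i$ raises each finite $Z_{i,p}$ by one. In the finite case, therefore, the amount that $f_i^c$ adds at positions up to $p$ is
\begin{equation}\label{eq:flow}
\max(Z_{i,p}+c,0)-\max(Z_{i,p},0).
\end{equation}
This formula extends $f_i^c$ to an action of $\R$ on $\R^m$ and on $Y_\R$. The extension is continuous and piecewise linear, and it is homogeneous in the point and the exponent together.

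\section{Analysis of the action on finite sets}

In this section $\g$ is finite-dimensional and $\ii$ is reduced. Only the colors occurring in $\ii$ are used. For tuples $F=(y_1,\dots,y_r)$ and $F'=(y_1',\dots,y_r')$ in $Y$, write $F\to F'$ if one positive word carries each $y_s$ to $y_s'$. Call the tuples \emph{compatible} if each has distinct entries and $y_s-y_t\equiv y_s'-y_t'\pmod L$ for all $s,t$.

\begin{proposition}\label{prop:trans}
Suppose the wall graph is connected and has at least two vertices. Then $F\to F'$ whenever $F$ and $F'$ are compatible.
\end{proposition}

We keep this hypothesis on the wall graph throughout the section.

Put $\beta_p^\vee=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}^\vee$, and let $\nu_p>0$ be the height of this positive coroot. Repeated use of $s_j\alpha_i^\vee=\alpha_i^\vee-a_{ij}\alpha_j^\vee$ gives
\[ \beta_k^\vee+\beta_{k^+}^\vee+\sum_{k<l<k^+}a_{i_ki_l}\beta_l^\vee=0. \]
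So $\nu=(\nu_p)$ is a vector of $X_0$ with positive entries.

\begin{lemma}\label{lem:sweep}
If $y\in Y$, $F\subset C^+$ and $F+y\subset C^-$, then $F\to F+y$.
\end{lemma}

\begin{proof}
Lift $y$ to $t\in\Z^m$, and add a multiple of $\nu$ to make all $t_p$ positive. For $p=1,\dots,m$ in turn, apply $f_{i_p}^{t_p}$; call this stage $p$. We show inductively that stage $p$ acts at position $p$ on every point. Consider the gaps of color $i_p$ during that stage. By \eqref{eq:gap}, each $z_k$ with $k<p$ is at most its value at the target point, so it is negative. Each $z_k$ with $k\ge p$ is at least its initial value, so it is positive. The head is therefore $p$.
\end{proof}

By a \emph{flow} we mean a product $\Phi$ of maps $f_i^c$ of $Y_\R$ with $c\in\Z_{\ge0}$. Multiplying all exponents by $N$ gives a flow $\Phi_N$, and $\Phi_N(y)=N\Phi(y/N)$.

\begin{lemma}\label{lem:escape}
For every finite subset $F$ of $Y_\R$, there are flows $\Phi,\Psi$ with $\Phi(F)\subset C^+$ and $\Psi^{-1}(F)\subset C^-$.
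\end{lemma}

\begin{proof}
Extend $\ii$ to an infinite word as in (F2), and run the stages above with $t=\nu$, starting at $0$. During stage $p$, the gap of color $i_p$ ending at $p$, if there is one, is negative. The earlier gaps of that color are zero, and the later ones are nonnegative. So the head is again $p$. Hence $B(\infty)$ contains $\nu^{(p)}=(\nu_1,\dots,\nu_p,0,\dots)$ for each $p\le m$.

We have $z_k(\nu^{(p)})=0$ for $p<k$, and $z_k(\nu^{(k)})>0$. For $N_1\gg\dots\gg N_m>0$, all the gaps $z_k$, $k\in E$, of $x=\sum N_p\nu^{(p)}$ are therefore positive. By (F2), $x\in B(\infty)$, so a positive word $\Phi$ carries $0$ to $x$. Coordinates only increase, so this computation takes place in $X_\ii$. Thus $\Phi(0)\in C^+$, and by continuity $\Phi_N(F)\subset C^+$ for large $N$. Lemma \ref{lem:rev} gives $\Psi$.
\end{proof}

For a wall $k$ and any function $h:\Z\to\Z$, define
\[ S_k^h(y)=y+h(z_k(y))\,d_k,\qquad T_k(y)=y+z_k(y)\,d_k. \]
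Both maps preserve $z_k$. Let $\mathcal T\subset GL(Y)$ be the group generated by the transvections $T_k$. It preserves $L$ and acts trivially on $Y/L$.

\begin{lemma}\label{lem:linear}
On any open set where a flow is affine, its linear part lies in $\mathcal T$.
\end{lemma}

\begin{proof}
Follow a generic point under $f_i^c$ as $c$ increases. Its head passes from a position $l$ to an earlier position $k$ when $\sigma_k-\sigma_l$, which is increasing at unit speed, crosses zero. This crossing contributes the linear factor
\[ x\mapsto x+(\sigma_k-\sigma_l)(x)\,(\delta_k-\delta_l). \]
Let $T_{k,l}$ be the induced map of $Y$. Then $T_{k,k^+}=T_k$, and \eqref{eq:pair} gives $T_{k,l^+}=T_l^{-1}T_{k,l}T_l$.
\end{proof}

We now move tuples far from the origin. For rational points $\xi,\xi'\in Y_\R$, write $(\xi,F)\rightsquigarrow(\xi',F')$ if $N\xi+F\to N\xi'+F'$ for all large multiples $N$ of some positive integer. By Lemma \ref{lem:sweep}, this holds whenever $\xi\in C^+$, $\xi'\in C^-$ and $F'$ is a translate of $F$.

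\begin{definition}
Write $F\Rightarrow F'$ if, for every rational $\xi\in C^+$ and every translate $F_1$ of $F$, we have $(\xi,F_1)\rightsquigarrow(\xi',F_1')$ for some rational $\xi'\in C^+$ and some translate $F_1'$ of $F'$. Let $\Sigma$ be the set of $M\in\mathcal T$ such that $F\Rightarrow MF$ for all $F$.
\end{definition}

The relation $\Rightarrow$ is transitive, so $\Sigma$ is a monoid. Using Lemma \ref{lem:escape}, choose a rational $\xi_0\in C^-$ and a flow $\Phi^0$ that is affine near $\xi_0$ and sends $\xi_0$ into $C^+$. Let $M_0$ be its linear part there. Then
\begin{equation}\label{eq:return}
(\xi_0,F)\rightsquigarrow(\Phi^0(\xi_0),M_0F)\quad\text{for all }F,
\end{equation}
and so $M_0\in\Sigma$.

\begin{lemma}\label{lem:insert}
Let $k\in E$, $\theta\in\Z$ and $c\in\Z_{\ge0}$, and put $h(z)=-\min(c,\max(\theta-z,0))$. Then $F\Rightarrow M_0S_k^hF$ for all $F$. In particular $M_0T_k\in\Sigma$.
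\end{lemma}

\begin{proof}
Translating $F$ only shifts $\theta$, so it suffices to start from $(\xi,F)$ with $\xi\in C^+$. Lift $\xi_0-\xi$ to a rational vector $t$ with positive entries. Take $N$ large, with all entries of $N\xi$ and $Nt$ divisible by $6$.

Follow the point $N\xi$ through the stages of Lemma \ref{lem:sweep} for the vector $Nt$. Its gap $z_k$ is positive after stage $k$ and negative at the start of stage $k^+$. Between stages it is a multiple of $6$, and within each intervening stage it falls in equal steps of size at most $3$. So it equals zero at some moment.

Now apply the same word to $N\xi+F$, with two changes. Reduce the exponent of stage $k$ by $\theta$, and insert $f_{i_k}^c$ at that moment. All points stay within a bounded distance of the trajectory of $N\xi$, along which the inequalities in the proof of Lemma \ref{lem:sweep} hold with margins of order $N$. The original letters therefore act at the same positions as before.

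At the insertion, the point coming from $y\in F$ has $k$th gap $z_k(y)-\theta$. Its other gaps of that color have order $N$, and they are negative before $k$ and positive after $k$. So exactly $-h(z_k(y))$ of the inserted letters act at $k^+$, and the rest act at $k$. We arrive at $N\xi_0$ plus a translate of $S_k^hF$ that does not depend on $N$. Now apply \eqref{eq:return}.

For the last assertion, take $\theta$ and then $c$ so large that $h(z)=z-\theta$ on $z_k(F)$.
\end{proof}

These functions $h$ are all nondecreasing, and we need arbitrary ones. Call a wall $k$ \emph{controlled} if there are $R_k,R_k'\in\mathcal T$ with
\[ F\Rightarrow R_k'S_k^hR_kF\quad\text{for all $F$ and all }h:\Z\to\Z. \]
Taking $h=0$ shows that $R_k'R_k\in\Sigma$.

\begin{lemma}\label{lem:criterion}
Suppose that $L$ is the smallest $\mathcal T$-stable subgroup containing $d_k$ for every controlled $k$. Then Proposition \ref{prop:trans} holds for $\ii$.
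\end{lemma}

\begin{proof}
\emph{Step 1.} Let $L'$ be generated by the vectors $(R_kM)^{-1}d_k$, with $k$ controlled and $M\in\Sigma$. For $M\in\Sigma$ we have $M^{-1}L'\subset L'$. Equality holds because the ascending chain $M^nL'$ stabilizes. Since $M_0$ and all $M_0T_l$ lie in $\Sigma$, the subgroup $L'$ is $\mathcal T$-stable. It thus contains each controlled $d_k$, and so $L'=L$.

\emph{Step 2.} We construct $M_*\in\Sigma$, vectors $u_1,\dots,u_n$ generating $L$, and linear forms $\ell_1,\dots,\ell_n$ that are nonzero on $L$, such that
\begin{equation}\label{eq:chain}
F\Rightarrow M_*H_n\cdots H_1F,\qquad H_p(y)=y+h_p(\ell_p(y))\,u_p,
\end{equation}
for all $F$ and all functions $h_p:\Z\to\Z$.

Start with $n=0$ and $M_*=1$. Given \eqref{eq:chain}, we may continue with any $M\in\Sigma$ and then with any controlled wall $k$. This appends
\[ u_{n+1}=(R_kMM_*)^{-1}d_k,\qquad \ell_{n+1}=z_k\circ R_kMM_*, \]
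and replaces $M_*$ by $R_k'R_kMM_*$. The form $\ell_{n+1}$ is nonzero on $L$ because $k$ has a neighbor in the wall graph. By Step 1, the candidates for $u_{n+1}$ generate $L$. So we can enlarge the subgroup generated by the $u_p$ as long as it is proper, and the process ends.

\emph{Step 3.} Choose real linear forms $\tau_p$ on $Y_\R$, integral on $L$, with $w=\sum_p\tau_p(w)u_p$ for $w\in L$. Let $F$ and $F'$ be compatible. Translate $F'$ so that $w_s=M_*^{-1}y_s'-y_s\in L$ for all $s$.

We want $H_p$ to move the $s$th point by $\tau_p(w_s)u_p$. A suitable $h_p$ exists if $\ell_p$ separates the points of $H_{p-1}\cdots H_1F$. Hence $F\Rightarrow F'$, provided that
\[ \lambda_p(q,q')=\ell_p\Bigl(q+\sum_{p'<p}\tau_{p'}(M_*^{-1}q'-q)\,u_{p'}\Bigr) \]
is nonzero for all $p$ and all pairs $(q,q')=(y_s-y_t,\,y_s'-y_t')$ with $s\ne t$. Each linear form $\lambda_p$ is nonzero on $L\times L$, because $\lambda_p(q,M_*q)=\ell_p(q)$.

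\emph{Step 4.} We remove this proviso. The Zariski closure of $\Sigma$ in $GL(Y\otimes\mathbb C)$ is a closed submonoid, hence a group. It contains each $T_l$, so it contains the connected algebraic group $G$ generated by the one-parameter groups $\{T_l^c:c\in\mathbb C\}$.

For $q\ne0$, the span of $\{gq-q:g\in G\}$ is $G$-stable and contains some $d_l$. Since the wall graph is connected, it contains $L$. Thus each function
\[ (g_1,g_2)\mapsto\lambda_p(g_1q,g_2^{-1}q') \]
is nonconstant on the irreducible variety $G\times G$. The product of these finitely many functions is therefore nonzero at some $(M_1,M_2)\in\Sigma\times\Sigma$. Step 3 now gives
\[ F\Rightarrow M_1F\Rightarrow M_2^{-1}F'\Rightarrow F'. \]

\emph{Step 5.} It remains to pass from $\Rightarrow$ to $\to$. By Lemma \ref{lem:escape} we may assume $F\subset C^+$ and $F'\subset C^-$. For suitable large $N$, Lemma \ref{lem:sweep} and \eqref{eq:return} carry $F$ to $N\Phi^0(\xi_0)+M_0F$. Since $M_0F\Rightarrow F'$, we can continue to a translate of $F'$ lying in $C^+$. Lemma \ref{lem:sweep} carries this translate to $F'$.
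\end{proof}

\begin{lemma}\label{lem:two}
Proposition \ref{prop:trans} holds when there are exactly two walls.
\end{lemma}

\begin{proof}
Let the walls be $k<l$. We choose $\Phi^0$ explicitly. If $l=k^+$, a high power of $f_{i_k}$ takes $\xi_0$ into $C^+$, with $M_0=T_kT_l$. If $k<l<k^+<l^+$, apply a very high power of $f_{i_k}$, and then just enough of $f_{i_l}$ to make $z_l$ positive. This gives $M_0=T_lT_k$.

In both cases $M_0\in SL_2(\Z)$ has trace $2+z_k(d_l)z_l(d_k)$. By \eqref{eq:pair} this is $1$, $0$ or $-1$, since $a_{ij}a_{ji}\le3$. So $M_0$ has finite order, and $M_0^{-1}\in\Sigma$. It follows that $\Sigma$ contains $T_k$ and $T_l$, and then also their inverses.

Lemma \ref{lem:insert} with $c=1$ now gives $F\Rightarrow S_k^hF$ for each function $h$ with a single upward step of size one. On a finite set, any integer function is the sum of a constant, a multiple of $-z$, and such step functions. Hence $k$ is controlled, and likewise $l$. Apply Lemma \ref{lem:criterion}.
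\end{proof}

A \emph{corner} is a reduced subword $\jj$ of $\ii$ that has exactly two walls, joined in its wall graph, and whose consecutive occurrences of each color are also consecutive occurrences in $\ii$.

\begin{lemma}\label{lem:corner}
Both walls of a corner are controlled walls of $\ii$.
\end{lemma}

\begin{proof}
Let the walls be $k,l$, and put $\pi=(z_k,z_l):Y\to\Z^2$. Let $\Omega\subset Y_\R$ be the set on which, for each color of $\jj$, the maximizing positions are exactly those in $\jj$. It is a nonempty open subset of the subspace $z_k=z_l=0$.

Let $\zeta\in\Omega$ be rational and $N$ large. A fixed word in the colors of $\jj$ acts on $N\zeta+F$ only at positions of $\jj$, and $\pi$ carries this action to the action on the gaps of $X_\jj$. The word changes differences of points by elements of $\Z d_k+\Z d_l$. By \eqref{eq:pair}, $\pi$ is injective on this subgroup.

By Lemma \ref{lem:escape}, choose flows with $\Phi(\zeta)\in C^+$ and $\Psi^{-1}(\zeta)\in C^-$. The maps $\Phi$ and $\Psi^{-1}$ are affine on the chambers of a finite hyperplane arrangement. Move $\zeta$ slightly in $\Omega$, keeping it rational, so that it lies only on hyperplanes containing $\Omega$. There is then an open sector $\mathcal O\subset\R^2$ such that both maps are affine on the set of $\zeta+y$ with $y$ small and $\pi(y)\in\mathcal O$. Call their linear parts $R'$ and $R^{-1}$. These lie in $\mathcal T$ by Lemma \ref{lem:linear}.

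Now let $F$ and $h$ be given. Translate $F$, shifting $h$ accordingly, so that $\pi(RF)\subset\mathcal O$. For any rational $\xi\in C^+$ and any translate $F_1$ of $F$,
\[ (\xi,F_1)\rightsquigarrow(\Psi^{-1}(\zeta),F)\rightsquigarrow(\zeta,RF). \]
The tuples $\pi(RF)$ and $\pi(S_k^hRF)$ have the same coincidences among their entries. After repetitions are deleted, they are compatible for $\jj$. By Lemma \ref{lem:two}, a positive word in the colors of $\jj$ carries the first to a translate of the second lying in $\mathcal O$. By the injectivity noted above, this word gives $(\zeta,RF)\rightsquigarrow(\zeta,F')$, where $F'$ is a translate of $S_k^hRF$ with $\pi(F')\subset\mathcal O$. Finally, $(\zeta,F')\rightsquigarrow(\Phi(\zeta),R'F')$. The argument for $l$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Call an edge of the wall graph \emph{multiple} if it joins distinct colors $i,j$ with $a_{ij}a_{ji}\ge2$. The four positions of such an edge form the corner $(i,j,i,j)$.

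If there is no multiple edge, we still find a corner. Choose an edge whose positions span a shortest interval. There are two cases, and in both we use that the Dynkin diagram has no triangles.

Suppose the edge comes from three consecutive occurrences of $i$. Since $\ii$ is reduced, a neighbor $r$ of $i$ occurs between the first two, and a neighbor $r'$ occurs between the last two. By minimality $r\ne r'$. The subword $(i,r,i,r',i)$ is reduced, because $s_{r'}s_i$ has no left descent in $\{i,r\}$. So it is a corner.

Suppose instead that $k<l<k^+<l^+$, with colors $i,j$. By minimality these colors do not occur elsewhere in the interval. Some third color $r$ is adjacent to $i$ and occurs between $k$ and $k^+$, or is adjacent to $j$ and occurs between $l$ and $l^+$. Otherwise commutations would produce the factor $(i,j,i,j)$, which is not reduced. In the first situation we obtain, up to commuting $r$ with $j$, the subword $(i,r,j,i,j)$. It is reduced, because $s_is_r$ has no right descent in $\{i,j\}$. The second situation is the mirror image.

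In all cases, every wall is joined to a wall of a corner by a path without multiple edges. Along an edge of such a path, $T_ld_k-d_k=\pm d_l$. By Lemma \ref{lem:corner}, the hypothesis of Lemma \ref{lem:criterion} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:test} and \ref{lem:rev}, condition (2) says that any two positive words have a common left multiple in the monoid $\Gamma^+\subset\Gamma$ generated by the $f_i$.

\begin{lemma}\label{lem:malcev}
Let $\g$ be finite-dimensional, and let $\ii$ be full of length greater than $|I|$. Suppose the positive words $U,U'$ agree on all shorter full cells. Then there are positive left multiples of $U$ and of $U'$ that agree on $X_\ii$, and also on every full cell on which $U$ and $U'$ agree.
\end{lemma}

\begin{proof}
Put $\gamma=U^{-1}U'$. By Lemma \ref{lem:finite}, $\gamma$ is the identity outside the fibers over a finite set $F\subset Y$. We may also assume that $\ii$ is reduced and that its wall graph is connected.

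There is a positive word $Q$ such that $H=QU$ fixes each point of $F$. With two or more walls, this is Proposition \ref{prop:trans} applied to $UF$ and $F$. With one wall, all operators act on $Y=\Z$ by translations. One of these translations is $+1$, and another is negative because $\ii$ is reduced, so again $Q$ exists.

Replace $U,U'$ by
\[ U'QU=U\gamma H\qquad\text{and}\qquad UQU'=UH\gamma. \]
These are left multiples of $U$ and $U'$, and they agree on every full cell on which $U$ and $U'$ agree. Their quotient is $\gamma_1=H^{-1}\gamma^{-1}H\gamma$. It acts trivially on $Y$ and is the identity outside the fibers over $F$.

Repeat the construction with the new pair and the same $F$. Both $\gamma_1$ and the new $H$ commute with $X_0$ and preserve each fiber over $F$, so they act on these fibers by translations. They therefore commute on $X_\ii$, and the resulting two words agree there.
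\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\g$ be finite-dimensional, and let $P,P'$ be positive words. The words $P'P$ and $PP'$ agree on full cells of length $|I|$, where the operators are translations. Apply Lemma \ref{lem:malcev}, in order of length, to the finitely many full words whose length is at most the number of positive roots. Longer words are not reduced, so Lemma \ref{lem:finite} and induction handle them. We obtain left multiples of $P$ and $P'$ that agree on every full cell.

Conversely, assume (2). Iterating it gives positive words $Q_i$ such that $Q_if_i$ is the same element of $\Gamma$ for all $i\in I$. Take $\lambda$ with every $\langle\alpha_i^\vee,\lambda\rangle$ greater than the lengths of these words, and let $v_\lambda$ be the highest vertex. Then $v=Q_if_iv_\lambda$ is nonzero and independent of $i$.

Realize $B(\lambda)$ by Lakshmibai--Seshadri paths, and let $\iota$ be the initial direction, regarded as an element of the Weyl group. We have $\iota(f_iv_\lambda)=s_i$. Each $f_j$ either fixes $\iota$ or replaces it by the longer element $s_j\iota$; see \cite{L94,HL}. Hence every $s_i$ is a right descent of $\iota(v)$. Only a finite Coxeter group has such an element, so $\g$ is finite-dimensional.
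\end{proof}

\begin{corollary}\label{cor:frac}
Let $\g$ be finite-dimensional. Every universal relation follows from those between words in the raising operators, and $\Gamma$ is elementary amenable.
\end{corollary}

\begin{proof}
Consider the group presented by the universal relations between raising words. By Theorem \ref{thm:main}, each of its elements has the form $P^{-1}P'$ with $P,P'$ raising words. If this element is trivial in $\Gamma$, then $P=P'$ is one of the defining relations. So the group is $\Gamma$.

Let $\Gamma_m$ be the kernel of the action on full cells of length at most $m$. Then $\Gamma/\Gamma_{|I|}$ is abelian, and $\Gamma_m=1$ for large $m$. By Lemma \ref{lem:finite}, $\Gamma_{m-1}/\Gamma_m$ embeds in a finite product of groups $\bigl(\bigoplus_YX_0\bigr)\rtimes\operatorname{Sym}_{\mathrm{fin}}(Y)$. Each of these has an abelian normal subgroup with locally finite quotient.
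\end{proof}

\section{Proofs of Theorems \ref{thm:verma} and \ref{thm:new}}

Here $\g$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:new}]
By Lemma \ref{lem:rev} we may exchange raising and lowering operators. Put $a=-a_{ji}$ and $b=-a_{ij}$. If they are zero then $\kappa=1$, so assume they are positive. On a full cell define
\[ \mu_-=\max_{i_l=j}\bigl(\sigma_l-a\max(Z_{i,l},0)\bigr),\qquad
\mu_+=\max_{i_l=j}\bigl(\sigma_l+a\min(Z_{i,l},0)\bigr), \]
and put $\eta=\mu_+-\mu_-$. The largest $\sigma_l$ of color $j$ is $\max(\mu_-,\mu_+)$. The operator $f_i$ raises $Z_{i,l}$ by one, and it lowers $\sigma_l$ by $a$ exactly when $Z_{i,l}<0$. So it fixes $\mu_+$, lowers $\mu_-$ by $a$, and raises $\eta$ by $a$.

We claim that $f_if_jx=f_jf_ix$ unless $-a<\eta(x)<ab$. Let $k$ and $l$ be the $i$-head and the $j$-head of $x$. It suffices to show that neither operator changes the head of the other color.

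If $\eta\ge ab$, then $\sigma_l=\mu_+$, and the definition of $\mu_-$ gives $Z_{i,l}\ge b$. Thus $k<l$. The operator $f_j$ lowers all values of color $i$ before $l$ by $b$, which leaves $k$ as the head. The operator $f_i$ lowers only values of color $j$ before $k$, which leaves $l$ as the head.

If $\eta\le-a$, then $\sigma_l=\mu_-$, and every value of color $j$ after $k$ is at most $\mu_+\le\sigma_l-a$. Thus $l<k$. Lowering all values of color $j$ before $k$ by $a$ leaves $l$ as the head, and $f_j$ lowers only values of color $i$ before $l$. This proves the claim.

If $\eta$ is infinite on the cell, $\kappa$ acts trivially there. Otherwise $\kappa$ is supported on the strip $-a<\eta<ab$. One operator changes all values $\sigma$ of a given color in the same direction, each by at most $D$. So it changes each finite $Z_{i,l}$ by at most $D$, and $\eta$ by at most $2D(D+1)$. Under the stated bound, $gf_i^r$ changes $\eta$ by at least $a(b+1)$ in absolute value, and so moves the strip off itself. Hence $\kappa$ and its conjugate have disjoint supports, and they commute.

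In a finite quotient of $\Gamma$, take $r$ to be a large multiple of the order of $f_i$. Then $\kappa$ commutes with all its conjugates, so its normal closure is abelian. The commutator subgroup is the product of these abelian normal subgroups over all pairs $i,j$. It is therefore solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verma}]
Let $V$ be the group presented by the Verma relations. We must decide when $V\to\Gamma$ is injective.

Suppose some component is not $A_1$ or $A_2$. We construct a nonsolvable finite quotient of $V$, which by Theorem \ref{thm:new} is not a quotient of $\Gamma$. Each Verma relation holds if one of its two generators is $1$. So it suffices to assign permutations to two or three nodes, and to send the other generators to $1$.

\begin{itemize}
\item The relation for $a_{ij}a_{ji}=2$ holds whenever $x^2=y^4=1$. For even $p$, both sides are $y^qx^qy^q$. For odd $p$ and odd $q$, both are $x$. For odd $p$ and even $q$, it says that $y^q$ commutes with $xy^{q+2}x$, and one of these is $1$. Take $x=(12)$ and $y=(2345)$, which generate the symmetric group on five letters.

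\item The relation for $a_{ij}a_{ji}=3$ holds whenever $x^2=y^3=1$. For even $q$, both sides are $y^q$. For odd $q$, both are $y^qxy^{2q}xy^q$ if $p$ is even and $xy^qx$ if $p$ is odd. Take $x=(12)(34)$ and $y=(135)$, which generate the alternating group on five letters. The same choice serves when $a_{ij}a_{ji}\ge4$.

\item In the remaining case the diagram is simply laced and some node has two neighbors. The relation for $a_{ij}a_{ji}=1$ holds for any two involutions. Send that node to $(15)(23)$, and its two neighbors to the commuting elements $(12)(34)$ and $(13)(24)$. These again generate the alternating group.
\end{itemize}

When $\g$ is finite-dimensional, the assertion about raising words now follows from Corollary \ref{cor:frac}.

For the converse, both $V$ and $\Gamma$ are direct products over the components, and both are infinite cyclic in type $A_1$. In type $A_2$ put $x=f_1$, $y=f_2$ and $t_p=x^py^p$. The Verma relations say that the $t_p$ commute. Hence the elements $u_p=x^p(xy)x^{-p}=t_{p+1}t_p^{-1}$ commute, and every element of $V$ is a finite product $x^r\prod_pu_p^{n_p}$.

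On the cell $X_{(1,2,1)}$, the operator $x$ raises the gap $z_1$ by one. The operator $u_p$ fixes $z_1$ and adds $[z_1>p]$ to the first coordinate. These step functions are linearly independent. So the product acts trivially only if $r$ and all $n_p$ are zero.
\end{proof}

\section{Further work}

Our proof of Theorem \ref{thm:main} gives no useful bound on the lengths of $Q$ and $Q'$. It would be interesting to know how the shortest completions grow with $P$ and $P'$, and to find the shortest relation among raising operators in type $C_2$ that does not follow from the Verma relations.

We have not found an explicit presentation of $\Gamma$ outside types $A_1$ and $A_2$. In particular, we do not know whether the relations of Theorem \ref{thm:new} and the Verma relations suffice in any other type.

Finally, the proof of amenability in Corollary \ref{cor:frac} uses the bound on the lengths of reduced words. Whether $\Gamma$ is amenable in affine or indefinite type remains open.

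\begin{thebibliography}{99}

\bibitem{BK} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals}, Geom. Funct. Anal., Special Volume (2000), 188--236.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001), 77--128.

\bibitem{BS} R.~Bieri and H.~Sach, \emph{Groups of piecewise isometric permutations of lattice points, or finitary rearrangements of tessellations}, arXiv:2110.05788.

\bibitem{DKK} V.~Danilov, A.~Karzanov and G.~Koshevoy, \emph{$B_2$-crystals: axioms, structure, models}, J. Combin. Theory Ser. A \textbf{116} (2009), 265--289.

\bibitem{GRWY} D.~Grinberg, T.~Roby, S.~Wagner and M.~Yin, \emph{Monomial identities in the Weyl algebra}, arXiv:2405.20492.

\bibitem{HL} P.~Hersh and C.~Lenart, \emph{From the weak Bruhat order to crystal posets}, Math. Z. \textbf{286} (2017), 1435--1464.

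\bibitem{KN} Y.~Kanakubo and T.~Nakashima, \emph{Half potential on geometric crystals and connectedness of cellular crystals}, Transform. Groups \textbf{28} (2023).

\bibitem{K91} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{L94} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem{L98} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998), 145--179.

\bibitem{M} A.~I.~Mal'cev, \emph{Nilpotent semigroups}, Ivanov. Gos. Ped. Inst. Uchen. Zap. Fiz.-Mat. Nauki \textbf{4} (1953), 107--111.

\bibitem{N} T.~Nakashima, \emph{Polyhedral realizations of crystal bases and braid-type isomorphisms}, Contemp. Math. \textbf{248} (1999), 419--435.

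\bibitem{NZ} T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. \textbf{131} (1997), 253--278.

\bibitem{SSVZ} B.~Shapiro, M.~Shapiro, A.~Vainshtein and A.~Zelevinsky, \emph{Simply-laced Coxeter groups and groups generated by symplectic transvections}, Michigan Math. J. \textbf{48} (2000), 531--551.

\bibitem{Stem} J.~R.~Stembridge, \emph{A local characterization of simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4807--4823.

\bibitem{Ster} P.~Sternberg, \emph{On the local structure of doubly laced crystals}, J. Combin. Theory Ser. A \textbf{114} (2007), 809--824.

\bibitem{T} S.~Tsuchioka, \emph{A local characterization of $B_2$ regular crystals}, arXiv:1710.09622.

\end{thebibliography}

\end{document}
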